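\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\db}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Second order equidistribution for singular metrics]{Equidistribution and second order asymptotics for singular metrics on line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(L,h)$ be a holomorphic line bundle whose singular metric has positive curvature current $\gamma$. Let $P_p$ and $\gamma_p$ be the Bergman kernel function and the Fubini-Study current of $L^p$. Coman and Marinescu proved that $p^{-k}\gamma_p^k\to\gamma^k$ if, outside a compact analytic set of codimension at least $k$, $h$ is continuous and $\log P_p=o(p)$. We replace continuity by local boundedness, and on compact K\"ahler manifolds by the mere existence of $\gamma^k$. On a compact K\"ahler manifold $(X,\Omega)$ we also prove the following, with no regularity assumption on $h$:

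1) $p^{-n}P_p$ tends almost everywhere to $\rho=\gamma_{ac}^n/(n!\,\Omega^n)$, and $\gamma_p/p\to\gamma_{ac}$ almost everywhere on $\{\rho>0\}$.

2) If $\rho\not\equiv0$, the potentials of $\gamma_p/p$ converge in $L^1$, modulo constants, at the rate $1/p$ exactly when $\log\rho\in L^1$. In that case $\gamma_p-p\gamma\to\frac12dd^c\log\rho$.

When $\gamma$ is strictly positive, the same second term holds almost surely for zeros of random sections. We find the second term of $\gamma_p^k$ under an $L\log L$ condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a line bundle over a compact complex manifold $X$ of dimension $n$, with a smooth metric whose curvature form $\gamma$ is positive. Fix a smooth volume form $\Omega^n$. An orthonormal basis of $H^0(X,L^p)$ defines a Bergman kernel function $P_p$ and a Kodaira map, which pulls the Fubini-Study form back to a form $\gamma_p$. Tian \cite{Ti90} proved that $\gamma_p/p\to\gamma$. The expansion of Catlin \cite{Ca99} and Zelditch \cite{Z98} gives more. With $\rho=\gamma^n/(n!\,\Omega^n)$,
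\begin{equation}\label{e:smooth}
p^{-n}P_p\to\rho,\qquad \gamma_p^k=p^k\gamma^k+\frac k2\,p^{k-1}dd^c\big(\log\rho\;\gamma^{k-1}\big)+o(p^{k-1}).
\end{equation}

Coman and Marinescu \cite[Theorem 1.1]{CM15} obtained the leading term of $\gamma_p^k$, in the weak sense, for singular metrics. They assume that, outside a compact analytic set of codimension $\geq k$, the metric is continuous and $\frac1p\log P_p\to0$ locally uniformly. We remove the continuity assumption, and we show that much of \eqref{e:smooth} survives for metrics with no regularity at all.

\medskip

Our assumptions are as follows.

\smallskip

(A) $X$ is a connected complex manifold of dimension $n$ with a smooth positive $(1,1)$ form $\Omega$, and $\Sigma\subsetneq X$ is an analytic subset, possibly empty or noncompact.

\smallskip

(B) $(L,h)$ is a singular Hermitian holomorphic line bundle with $\gamma:=c_1(L,h)\geq0$.

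\smallskip

(C) The function $f\in L^1_{loc}(X\setminus\Sigma)$ has a positive essential lower bound near each point of $X\setminus\Sigma$, and near each point at which $\Sigma$ is a smooth hypersurface.

\smallskip

Let $H^0_{(2)}(X\setminus\Sigma,L^p)$ be the space of holomorphic sections that are square integrable for $h^{\otimes p}$ and $f\Omega^n$. Denote its norm by $\|\cdot\|_p$, and let $\{S_j^p\}$ be an orthonormal basis. In a local frame $e$ write $|e|_h=e^{-\varphi}$, where the weight $\varphi$ is plurisubharmonic (psh), and $S_j^p=s_j^pe^{\otimes p}$. With $dd^c=\frac i\pi\partial\db$, set
\[
v_p=\frac1{2p}\log\sum_j|s_j^p|^2,\qquad P_p=e^{2p(v_p-\varphi)},\qquad \gamma_p=p\,dd^cv_p=p\gamma+\frac12\,dd^c\log P_p .
\]
The sections extend to $X$, and $v_p$ is psh across $\Sigma$ when the space is nonzero. The proofs of these facts in \cite[Lemmas 3.1, 3.2]{CM15} use only that $\varphi$ is locally bounded above.

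As in \cite{CM15}, we call $\gamma^k$ \emph{well defined} if, successively for $j=0,\dots,k-1$, the weights are locally integrable for the trace measure of $\gamma^j$, where $\gamma^{j+1}:=dd^c(\varphi\gamma^j)$. Our first result is:

\begin{Theorem}\label{T:mt}
Assume (A)-(C), let $1\leq k\leq n$ and $\dim\Sigma\leq n-k$, and suppose that
\begin{equation}\label{e:hyp}
\liminf_{p\to\infty}\frac1p\,\operatorname*{ess\,inf}_K\,\log P_p\geq0\quad\text{for every compact }K\subset X\setminus\Sigma .
\end{equation}
Assume also one of the following:

(a) the weights of $h$ are locally bounded on $X\setminus\Sigma$;

(b) $(X,\Omega)$ is compact K\"ahler and $\gamma^k$ is well defined.

\noindent Then on each relatively compact open set $\gamma_p^k$ is well defined for large $p$, and $p^{-k}\gamma_p^k\to\gamma^k$ weakly on $X$.
\end{Theorem}

The proof is in Section \ref{S:mt}. Case (a) contains \cite[Theorem 1.1]{CM15}. In case (b) the poles of $h$ may be dense, and $\gamma^k$ may charge them. The existence of $\gamma^k$ cannot simply be omitted: Proposition \ref{P:div} gives strictly positively curved metrics over $\mathbb P^2$ for which \eqref{e:hyp} holds and all $\gamma_p$ are smooth, but $p^{-2}\gamma_p^2$ diverges.

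\medskip

For the finer asymptotics we assume:

\smallskip

(K) $(X,\Omega)$ is a connected compact K\"ahler manifold, $\Sigma=\emptyset$, $f\equiv1$, and (B) holds.

\smallskip

Let $\gamma_{ac}$ be the absolutely continuous part of $\gamma$. Its powers are taken pointwise, and we put
\[
\rho=\frac{\gamma_{ac}^n}{n!\,\Omega^n}\,.
\]

\begin{Theorem}\label{T:ae}
Assume (K).

(i) $p^{-n}P_p\to\rho$ almost everywhere. For almost every $x$ with $\rho(x)>0$, the current $\gamma_p$ is smooth near $x$ for large $p$, and $\frac1p\gamma_p(x)\to\gamma_{ac}(x)$.

(ii) If $\log\rho\in L^1(X)$, then $\log(p^{-n}P_p)\to\log\rho$ in $L^1(X)$. Consequently
\[
\gamma_p-p\gamma\longrightarrow\tfrac12\,dd^c\log\rho\quad\text{in the sense of currents.}
\]

(iii) If $\int_X\rho\,\Omega^n>0$ and $\log\rho\notin L^1(X)$, then $\inf_{c\in\mathbb R}\|\log P_p-c\|_{L^1}\to\infty$.
\end{Theorem}

The condition $\log\rho\in L^1$ recalls Szeg\H{o}'s condition for orthogonal polynomials. It is automatic when $\gamma$ is \emph{strictly positive}, that is, when $\gamma\geq\varepsilon\Omega$ for some $\varepsilon>0$. In that case we can also treat the higher powers.

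\begin{Theorem}\label{T:powers}
Assume (K), let $\gamma$ be strictly positive, and let $1\leq k\leq n$.

(i) If $\gamma^k$ is well defined, then so is $\gamma_p^k$ for large $p$, and $p^{-k}\gamma_p^k\to\gamma^k$ weakly. If moreover $\gamma^k=\gamma_{ac}^k$, the convergence holds in total variation.

(ii) Suppose that $\gamma^{k-1}$ is well defined and equals $\gamma_{ac}^{k-1}$, and that its trace density $g$ satisfies $g\log^+g\in L^1(X)$. Then $\gamma^k$ is well defined and
\begin{equation}\label{e:second}
\gamma_p^k=p^k\gamma^k+\frac k2\,p^{k-1}dd^c\big(\log\rho\;\gamma^{k-1}\big)+o(p^{k-1}),
\end{equation}
uniformly on bounded sets of $\mathcal C^2$ test forms.
\end{Theorem}

These two theorems are proved in Section \ref{S:Bkf}. In Section \ref{S:ex} we check the hypothesis of Theorem \ref{T:powers}(ii) for metrics with analytic singularities in codimension $\geq k$ and for conical K\"ahler metrics. We do not claim that this hypothesis is necessary.

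\medskip

Let us compare with earlier work. For a general strictly positive $\gamma$, it is shown in \cite[Theorem 5.1]{CM15} that $\|\log P_p\|_{L^1}=o(p)$; see \cite{CMM17} for singular spaces. Dinh, Ma and Marinescu \cite{DMM16} obtained equidistribution with speed $O(\frac{\log p}p)$. For $k\geq2$ that speed is proved in \cite{DMM16} for H\"older metrics, and by Coman, Marinescu and Nguy\^en \cite{CMN16} for H\"older metrics with singularities along an analytic set. Under our hypotheses, which for $k\geq2$ are of a different kind from theirs, the logarithm disappears and the coefficient of $1/p$ is identified.

The pointwise limit of $p^{-n}P_p$ was found by Berman \cite{Be09} for $\mathcal C^{1,1}$ metrics, and by Hsiao and Marinescu \cite{HM14} on the smooth locus of strictly positively curved metrics that are smooth off an analytic set. Tsuji \cite[\S4]{Ts07} took up the question for pseudoeffective bundles, and Darvas and Xia \cite{DX24} computed the limit of $p^{-n}\int P_p\,\Omega^n$. Two recent papers are also close to ours. B{\l}ocki and Darvas \cite{BD26} prove $\mathcal C^{1,\bar1}$ estimates and $\mathcal C^{1,\alpha}$ convergence of $v_p$ for K\"ahler currents with bounded coefficients, and they quantize non-pluripolar measures. Hisamoto \cite{Hi26} proves an $O(1/p)$ bound in the $d_1$ distance for potentials of bounded entropy. To our knowledge, neither Theorem \ref{T:ae} nor \eqref{e:second} was known in the present generality. By Fatou's lemma, Theorem \ref{T:ae}(i) is a pointwise form of Boucksom's inequality $\operatorname{vol}(L)\geq\int_X\gamma_{ac}^n$ \cite{Bo02}.

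\medskip

We turn to random sections, in the framework of Shiffman and Zelditch \cite{ShZ99}. A random section is $\sigma_p=\sum_ja_jS_j^p$ with independent standard complex Gaussians $a_j$. Its zero divisor $[\sigma_p=0]$ has the same law as under the spherical measure used in \cite{CM15}. In Section \ref{S:SZ} we prove:

\begin{Theorem}\label{T:SZ}
(i) In case (b) of Theorem \ref{T:mt}, let $\sigma_{p,1},\dots,\sigma_{p,k}$ be independent random sections. Then almost surely
\[
p^{-k}[\sigma_{p,1}=0]\wedge\ldots\wedge[\sigma_{p,k}=0]\longrightarrow\gamma^k\quad\text{weakly.}
\]

(ii) If (K) holds and $\gamma$ is strictly positive, then almost surely
\[
[\sigma_p=0]-p\gamma\longrightarrow\tfrac12\,dd^c\log\rho\quad\text{in the sense of currents.}
\]
\end{Theorem}

Part (i) was known for strictly positively curved metrics that are continuous outside an analytic set of codimension $\geq k$ \cite{CMN16}. In (ii) there is no division by $p$. The previous almost sure bound for the left side was $O(\log p)$ \cite{DMM16}.

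\section{Preliminaries}\label{S:prelim}

This section collects the results that we quote, together with a few direct consequences. When $X$ is compact we fix a smooth metric $h_0$ on $L$ with curvature $\theta$ and write
\[
h=h_0e^{-2\phi},\qquad\gamma=\theta+dd^c\phi .
\]
Thus $\phi$ is a global $\theta$-psh function, while $\varphi$ always denotes a local weight.

\subsection{Wedge products}\label{SS:wedge}
We write $|R|$ for the trace measure of a positive current $R$, and $\|R\|$ for its total mass. The coefficients of $R$ are dominated by a multiple of $|R|$.

Let $u_1,\dots,u_q$ be psh, with $u_j$ locally bounded outside an analytic set $A_j$. If any $l$ of the sets $A_j$ meet in codimension $\geq l$, then $u_1\,dd^cu_2\wedge\ldots\wedge dd^cu_q$ has locally finite mass, and $dd^cu_1\wedge\ldots\wedge dd^cu_q$ is symmetric in its factors \cite[\S2]{D93}.

We also need a case of \cite[Theorem 3.5]{FS95}. Let $\varphi$ be psh and locally bounded outside an analytic set of codimension $\geq k$. If $w_p\geq\varphi$ are psh and $w_p\to\varphi$ in $L^1_{loc}$, then $(dd^cw_p)^k\to(dd^c\varphi)^k$.

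\begin{Lemma}\label{L:ac}
A well defined product of positive closed $(1,1)$ currents satisfies
\[
T_1\wedge\ldots\wedge T_q\geq(T_1)_{ac}\wedge\ldots\wedge(T_q)_{ac}.
\]
\end{Lemma}

\begin{proof}
Let $R$ be positive and closed, let $v\in L^1_{loc}(|R|)$ be psh, and let $v_\delta\searrow v$ be its convolutions. Then $dd^cv_\delta\wedge R\to dd^cv\wedge R$ weakly. Also $dd^cv_\delta\wedge R\geq dd^cv_\delta\wedge R_{ac}$, and $dd^cv_\delta\to(dd^cv)_{ac}$ a.e. Fatou's lemma gives $dd^cv\wedge R\geq(dd^cv)_{ac}\wedge R_{ac}$. Now use induction.
\end{proof}

\begin{Lemma}\label{L:scheffe}
Let $X$ be compact, let $R_p$ be positive currents, and let $G_p,G$ be positive forms with integrable coefficients. If $R_p\geq G_p$, $G_p\to G$ a.e., and $\limsup\|R_p\|\leq\|G\|$, then $R_p\to G$ in total variation.
\end{Lemma}

\begin{proof}
By Fatou's lemma $\|G_p\|\to\|G\|$, so $\|R_p-G_p\|\to0$. By Scheff\'e's lemma the traces of $G_p$ converge in $L^1$. The coefficients of $G_p$ are therefore uniformly integrable, and they converge in $L^1$.
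\end{proof}

\subsection{Second order jets of psh functions}\label{SS:jets}
A function whose Laplacian is a measure has an $L^1$ Taylor expansion of order two almost everywhere. This belongs to Calder\'on-Zygmund theory; see \cite[\S4]{ABC14}. So if $v$ is psh, then for a.e.\ $x$ there is a real polynomial $J_xv$ of degree $\leq2$ with
\begin{equation}\label{e:jet}
\int_{B(x,r)}|v-J_xv|\,d\lambda=o(r^{2n+2})\quad\text{as }r\to0,
\end{equation}
where $\lambda$ is Lebesgue measure. We use three properties of these jets.

\smallskip

(J1) $J_xv(x)=v(x)$, because $v(x)$ is the limit of the averages of $v$.

(J2) $dd^cJ_xv=(dd^cv)_{ac}(x)$ for a.e.\ $x$. Indeed, $r^{-2}(v-J_xv)(x+rz)\to0$ in $L^1_{loc}$. Apply $dd^c$, taking for $x$ a Lebesgue point of the measure $dd^cv$.

(J3) If $v,v'$ are psh, then $J_xv=J_xv'$ for a.e.\ $x\in\{v=v'\}$. Indeed, the integral of $|J_xv-J_xv'|$ over $\{v=v'\}\cap B(x,r)$ is $o(r^{2n+2})$. At a density point this forces a polynomial of degree $\leq2$ to vanish.

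\subsection{Non-pluripolar products and envelopes}\label{SS:np}
Let $(X,\Omega)$ be compact K\"ahler. The non-pluripolar product $\langle T_1\wedge\ldots\wedge T_n\rangle$ of positive closed $(1,1)$ currents is a finite positive measure, multilinear in the $T_j$. If $\int_X\langle T^n\rangle>0$, the class of $T$ is big \cite{BEGZ10}. Let $\alpha$ be a smooth closed real $(1,1)$ form in a big class, let $u,v$ be $\alpha$-psh, and put $\alpha_u=\alpha+dd^cu$.

\smallskip

(N1) If $u\leq v$, then $\int_X\langle\alpha_u^n\rangle\leq\int_X\langle\alpha_v^n\rangle$ \cite{WN19}.

(N2) If $u\leq v$, then $\langle\alpha_u^n\rangle\leq\langle\alpha_v^n\rangle$ on the set $\{u=v\}$ \cite[Lemma 2.9]{DDL23}.

(N3) If $u$ is the largest $\alpha$-psh function below a quasi-psh function $F$, then $\langle\alpha_u^n\rangle$ is carried by $\{u=F\}$ \cite[Theorem 2.7]{DDL23}.

(N4) If $\int_X\langle\alpha_v^n\rangle>0$, there is $u\leq v$ with $\alpha_u$ strictly positive \cite[Proposition 3.6]{DX24}.

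\smallskip

We also have
\begin{equation}\label{e:npac}
\langle\gamma^n\rangle\geq\gamma_{ac}^n .
\end{equation}
To see this, let $\varphi_m=\max(\varphi,-m)$. On $\{\varphi>-m\}$ the definition of $\langle\gamma^n\rangle$, Lemma \ref{L:ac}, (J2) and (J3) give $\langle\gamma^n\rangle=(dd^c\varphi_m)^n\geq((dd^c\varphi_m)_{ac})^n=\gamma_{ac}^n$.

\subsection{$L^2$ methods}
We use the following two theorems.

\begin{Theorem}[{Demailly \cite[Theorem 5.1]{D82}}]\label{T:l2}
For $(X,\Omega)$ compact K\"ahler there are $t_0,C>0$ with the following property. Let $(F,h^F)$ be a singular Hermitian line bundle with $c_1(F,h^F)\geq t\Omega$, $t\geq t_0$. Then every $\db$-closed $L^2$ form $\alpha$ of type $(0,1)$ with values in $F$ equals $\db\tau$ for some $\tau$ with $\|\tau\|^2\leq Ct^{-1}\|\alpha\|^2$.
\end{Theorem}

\begin{Theorem}[{Demailly-Koll\'ar \cite[Theorem 0.2]{DK01}}]\label{T:DK}
Let psh functions $u_j$ converge in $L^1_{loc}$ to a psh function $u$. If $e^{-2c'u}$ is integrable near a compact set $K$ and $0<c<c'$, then $e^{-2cu_j}\to e^{-2cu}$ in $L^1$ on a neighborhood of $K$.
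\end{Theorem}

Finally, under (K), Siegel's bound on $\dim H^0(X,L^p)$ gives
\begin{equation}\label{e:siegel}
\int_XP_p\,\Omega^n=\dim H^0_{(2)}(X,L^p)\leq Cp^n .
\end{equation}

\section{Proof of Theorem \ref{T:mt}}\label{S:mt}

We replace $v_p$ by a potential that lies above $\varphi$ everywhere. Proposition \ref{P:energy} controls the powers of such potentials on compact K\"ahler manifolds. It is an energy estimate of the kind used in \cite{CGZ08} and in the theory of super-potentials \cite{DS09}; we include a proof because its exact form is needed for \eqref{e:second}. Lemma \ref{L:remove} then shows that the replacement does not affect the limit.

In the first two statements $(X,\Omega)$ is compact K\"ahler.

\begin{Lemma}\label{L:sym}
Let $R$ be a positive closed current of bidimension $(l,l)$, $l\geq1$. For quasi-psh $a,b\in L^1(|R|)$ put
\[
B(a,b)=\int_Xa\,dd^cb\wedge R\wedge\Omega^{l-1}\in[-\infty,\infty).
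\]

(i) $B(a,b)=B(b,a)$.

(ii) If $B(a,b)$ is finite, then $dd^ca\wedge(dd^cb\wedge R)=dd^cb\wedge(dd^ca\wedge R)$.

(iii) $B(a,a)+B(b,b)\leq2B(a,b)$.
\end{Lemma}

\begin{proof}
Choose $A>0$ so that $a,b$ are $A\Omega$-psh, and smooth $A\Omega$-psh functions $a_m\searrow a$, $b_m\searrow b$ \cite{BK07}. The positive currents $R_m=(A\Omega+dd^ca_m)\wedge R$ converge weakly to $R_\infty=(A\Omega+dd^ca)\wedge R$.

$(i)$ By the definition of $dd^cb\wedge R$ and monotone convergence, $B(b,a_m)=B(a_m,b)\to B(a,b)$. Since $b$ is upper semicontinuous, $\limsup B(b,a_m)\leq B(b,a)$. Hence $B(a,b)\leq B(b,a)$, and we may exchange $a$ and $b$.

$(ii)$ We may assume $b\leq0$. By the proof of $(i)$, the masses of the negative currents $bR_m$ tend to the mass of $bR_\infty$, which is finite. Any weak limit of $bR_m$ is $\leq b_jR_\infty$ for all $j$, hence $\leq bR_\infty$. As the masses agree, $bR_m\to bR_\infty$. Now let $m\to\infty$ in the identity $dd^c(b\,dd^ca_m\wedge R)=dd^c(a_m\,dd^cb\wedge R)$.

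$(iii)$ The expression $\widetilde B(a,b)=B(a,b)+A\int(a+b)\,d|R|$ is symmetric. It is nondecreasing and continuous along decreasing sequences in its first variable, hence in each variable. For $j\leq m$ we get
\[
\widetilde B(a,b)\leq\widetilde B(a_m,b_m)\leq\widetilde B(a_j,b_m).
\]
Letting $m\to\infty$ and then $j\to\infty$ shows that $B(a_m,b_m)\to B(a,b)$. The same holds for the pairs $(a,a)$ and $(b,b)$. For smooth functions, $(iii)$ follows from Stokes' theorem, because $d(a-b)\wedge d^c(a-b)\geq0$.
\end{proof}

\begin{Proposition}\label{P:energy}
Suppose that $\gamma^k$ is well defined. Let $w\geq\phi$ be $\theta$-psh, and put $u=w-\phi$ and $T=\theta+dd^cw$. Then all products of at most $k$ factors taken from $\{T,\gamma\}$ are well defined and independent of the order. Moreover,
\begin{gather}
T^k-\gamma^k=dd^c\Big(u\sum_{i=0}^{k-1}T^i\wedge\gamma^{k-1-i}\Big),\label{e:tele}\\
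\|u\,T^i\wedge\gamma^{k-1-i}\|\leq\|u\,\gamma^{k-1}\|,\qquad0\leq i\leq k-1.\label{e:energy}
\end{gather}
\end{Proposition}

\begin{proof}
We prove by induction on $j\leq k$ that products of $j$ factors are well defined and symmetric, and that $\phi$ is integrable for them if $j<k$. Since $\phi\leq w\leq C$, the function $w$ is integrable whenever $\phi$ is. The case $j=0$ is clear.

Assume the claim for fewer than $j$ factors. Then products of $j$ factors are defined. Their inner $j-1$ factors commute by induction, and their two outer factors commute by Lemma \ref{L:sym}(ii).

Now let $j<k$. By hypothesis $\phi$ is integrable for $\gamma^j$. Suppose that it is integrable for $T^i\wedge\gamma^{j-i}$, where $i<j$, and apply Lemma \ref{L:sym} to $R=T^i\wedge\gamma^{j-1-i}$. Both $B(\phi,\phi)$ and $B(w,\phi)$ are finite. Hence $B(\phi,w)$ is finite, which means that $\phi$ is integrable for $T\wedge R$. This completes the induction.

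In the last step $B(w,w)$ is finite too, and Lemma \ref{L:sym}(iii) reads $\|u\,T\wedge R\|\leq\|u\,\gamma\wedge R\|$. For $j=k-1$ this gives \eqref{e:energy}. Formula \eqref{e:tele} is a telescoping sum.
\end{proof}

The next lemma takes the place of \cite[Theorem 3.4]{CM15}, and uses similar cut-off functions.

\begin{Lemma}\label{L:remove}
Let $\Sigma$ be an analytic subset of an open set $U\subset\C^n$ with $\dim\Sigma\leq n-k$. Let $v_p,w_p$ be psh on $U$. Assume that near each compact subset of $U\setminus\Sigma$ we have $v_p=w_p$ for large $p$, and that the currents $(dd^cw_p)^k$ are well defined and converge weakly to a current $R$. Then every point has a neighborhood on which $(dd^cv_p)^k$ is well defined for large $p$ and converges weakly to $R$.
\end{Lemma}

\begin{proof}
It suffices to work near a point $0\in\Sigma$. Call a linear subspace $E$ of dimension $q\leq k$ \emph{good} if $0$ is isolated in $E\cap\Sigma$. The good subspaces contain a dense open subset of the Grassmannian. For good $E$ take unitary coordinates $(z',z'')$ with $E=\{z''=0\}$, and put $\beta_E=(dd^c|z''|^2)^{n-q}$. On any small neighborhood $V$ of $0$, the fibers of $z''|_\Sigma$ are discrete.

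Let $\mathcal A_E(V)$ be the algebra of real functions $\chi\in\mathcal C_0^\infty(V)$ whose derivatives in $z',\overline{z}'$ vanish near $\Sigma$. For such $\chi$, the products of $d\chi$, $d^c\chi$ and $dd^c\chi$ with $\beta_E$ vanish near $\Sigma$.

For each $y\in V$, this algebra contains a function $\chi_1(z')\chi_2(z'')\geq0$ that equals $1$ near $y$ and has arbitrarily small support. Indeed, choose $\chi_1$ so that $\operatorname{supp}d\chi_1\times\{y''\}$ misses $\Sigma$, and then choose $\chi_2$ with small support. By the Stone-Weierstrass theorem, $\mathcal A_E(V)$ is uniformly dense in the space of continuous functions on $V$ that vanish at infinity.

\smallskip

{\em Step 1: the products are well defined.} Let $q\leq k$, and suppose that $R_p=(dd^cv_p)^{q-1}$ is well defined on a small $V\Subset U$ for large $p$. Take a good $E$ of dimension $q$ and $0\leq\chi\in\mathcal A_E(V)$ equal to $1$ near $0$. Then
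\[
dd^c(\chi|z|^2)\wedge\beta_E=\chi\,dd^c|z|^2\wedge\beta_E+\Psi,\qquad\operatorname{supp}\Psi\Subset V\setminus\Sigma .
\]
Fix $p$ so large that $v_p=w_p$ near $\operatorname{supp}\Psi$. Put $v^m=\max(v_p-\sup_Vv_p,-m)$. Since $\int\chi|z|^2dd^cv^m\wedge R_p\wedge\beta_E\geq0$, we have
\[
\int(-v^m)\,\chi\,R_p\wedge dd^c|z|^2\wedge\beta_E\leq\int v^mR_p\wedge\Psi .
\]
The right side is bounded in $m$, because $(dd^cw_p)^q$ is well defined. So $\chi v_p$ is integrable for $R_p\wedge dd^c|z|^2\wedge\beta_E$.

For a generic unitary frame all coordinate $q$-planes are good, and their forms $\beta_E$ add up to a positive multiple of $(dd^c|z|^2)^{n-q}$. Hence, for large $p$, $v_p$ is integrable for $|R_p|$ on a neighborhood of $0$ independent of $p$. Induction on $q$ finishes this step.

\smallskip

{\em Step 2: convergence.} Let $E$ be good of dimension $k$, and let $\chi\in\mathcal A_E(V)$ with $V$ small. The form $dd^c\chi\wedge\beta_E$ is supported off $\Sigma$, so for large $p$
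\[
\int\chi\,(dd^cv_p)^k\wedge\beta_E=\int\chi\,(dd^cw_p)^k\wedge\beta_E\longrightarrow\int\chi\,R\wedge\beta_E .
\]
In particular the positive measures $(dd^cv_p)^k\wedge\beta_E$ have bounded mass on a neighborhood $V'$ of $0$. By the density of $\mathcal A_E(V')$, they converge there to $R\wedge\beta_E$. Finitely many forms $\beta_E$ with $E$ good span the constant $(n-k,n-k)$ forms, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mt}]
We work on a chart $U$ carrying a frame of $L$. As in \cite{D92}, the submean inequality gives
\[
v_p(z)\leq\sup_{B(z,r)}\varphi+\frac1{2p}\log(Cr^{-2n})
\]
for $z$ in a compact subset of $U\setminus\Sigma$ and small $r$. Thus $\limsup v_p\leq\varphi$ on $U\setminus\Sigma$, and the $v_p$ are locally uniformly bounded above there. The bound extends to $U$ by the maximum principle on small discs whose boundaries avoid $\Sigma$.

By \eqref{e:hyp} there are numbers $\varepsilon_p\to0$, independent of the chart, such that $v_p+\varepsilon_p\geq\varphi$ on any given relatively compact open subset of $X\setminus\Sigma$ for large $p$. Here we use that an a.e.\ inequality between psh functions holds everywhere. Put
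\[
w_p=\max(v_p+\varepsilon_p,\varphi).
\]
Then $w_p\to\varphi$ pointwise off $\Sigma$, hence in $L^1_{loc}(U)$ by dominated convergence. The submean inequality now gives $\limsup w_p\leq\varphi$ on all of $U$. So $w_p\to\varphi$ at every point.

We claim that $(dd^cw_p)^k$ is well defined and tends to $\gamma^k$. In case (a) this follows from the results recalled in Section \ref{SS:wedge}. In case (b), $u_p=w_p-\varphi$ is a global function with $0\leq u_p\leq C-\phi$, and $u_p\to0$ wherever $\phi>-\infty$. Since $\phi\in L^1(|\gamma^{k-1}|)$, dominated convergence gives $\|u_p\gamma^{k-1}\|\to0$. The claim then follows from Proposition \ref{P:energy}.

It remains to apply Lemma \ref{L:remove} to $v_p+\varepsilon_p$ and $w_p$.
\end{proof}

\section{Asymptotics of the Bergman kernel function}\label{S:Bkf}

Throughout this section we assume (K). The proofs of Theorems \ref{T:ae} and \ref{T:powers} rest on three facts: a uniform lower bound for Bergman kernels, the existence of strictly positively curved metrics that agree with $h$ on large sets, and a rescaling argument at points where \eqref{e:jet} holds. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$.

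The lower bound is Demailly's argument, as presented in \cite[\S5]{CM15}, carried out on shrinking balls.

\begin{Lemma}\label{L:lower}
There are $A,c>0$, depending only on $(X,\Omega)$, with the following property. If $c_1(F,h^F)\geq t\Omega$ with $t\geq A$, then the Bergman kernel function of $(F,h^F)$ is at least $ct^n$ wherever the weight of $h^F$ is finite.
\end{Lemma}

\begin{proof}
Using a finite atlas, we may assume that each $x$ is the center of a coordinate ball of fixed radius, on which $\Omega$ is uniformly comparable to the Euclidean form. Let $e$ be a frame of $F$ on this ball, with weight $\psi$ finite at $x$. Put
\[
r=M/\sqrt t,\qquad\chi_r=\chi(|z-x|/r),\qquad\eta=n\chi_r\log(|z-x|/r)\leq0 .
\]
Then $dd^c\eta\geq-Cr^{-2}\Omega$. Fix $M$ so that this is $\geq-\frac t2\Omega$. Then take $A\geq2t_0$ so large that $B(x,r)$ lies in the coordinate ball.

The Ohsawa-Takegoshi theorem \cite{OT87}, rescaled from the unit ball, gives a holomorphic function $s$ on $B(x,r)$ with $s(x)=1$ and
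\[
\int_{B(x,r)}|s|^2e^{-2\psi}\,\Omega^n\leq Cr^{2n}e^{-2\psi(x)} .
\]
On the support of $\db\chi_r$, the function $\eta$ is uniformly bounded and $|\db\chi_r|^2\leq Ct$. Theorem \ref{T:l2} for $h^Fe^{-2\eta}$ therefore gives $\tau$ with $\db\tau=\db(\chi_rse)$ and
\[
\int_X|\tau|_{h^F}^2e^{-2\eta}\,\Omega^n\leq Cr^{2n}e^{-2\psi(x)} .
\]
Near $x$, the section $\tau$ is holomorphic and $e^{-2\eta}$ is not integrable, so $\tau(x)=0$. Thus $S=\chi_rse-\tau$ is holomorphic, $S(x)\neq0$, and $\|S\|^2\leq Ct^{-n}|S(x)|^2_{h^F}$.
\end{proof}

The next proposition allows us to dispense with strict positivity.

\begin{Proposition}\label{P:contact}
Suppose that $\int_X\rho\,\Omega^n>0$. There are $\varepsilon_0,C>0$ and $\theta$-psh functions $\psi_t$, $0<t\leq1$, such that
\begin{gather*}
\theta+dd^c\psi_t\geq t\varepsilon_0\Omega,\qquad\phi+t(\psi_1-\phi)\leq\psi_t\leq\phi,\\
\int_{\{\psi_t<\phi\}}\rho\,\Omega^n\leq Ct .
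\end{gather*}
\end{Proposition}

\begin{proof}
By \eqref{e:npac}, $V:=\int_X\langle\gamma^n\rangle>0$. By (N4) there is $\psi_1\leq\phi$ with $\theta+dd^c\psi_1\geq\varepsilon_0\Omega$ for some $\varepsilon_0>0$. For $0<t<1$ the form $\alpha=\theta-t\varepsilon_0\Omega$ has a big class. The function $q_t=(1-t)\phi+t\psi_1$ satisfies
\[
q_t\leq\phi,\qquad\alpha+dd^cq_t\geq(1-t)\gamma .
\]
Let $\psi_t\geq q_t$ be the largest $\alpha$-psh function below $\phi$, and let $\mu_t=\langle(\alpha+dd^c\psi_t)^n\rangle$. By (N1) and multilinearity, $\mu_t(X)\geq(1-t)^nV$.

By (N3), $\mu_t$ is carried by $\{\psi_t=\phi\}$. On that set, multilinearity and (N2) give $\mu_t\leq\langle(\theta+dd^c\psi_t)^n\rangle\leq\langle\gamma^n\rangle$. Hence
\[
\int_{\{\psi_t<\phi\}}\langle\gamma^n\rangle\leq V-(1-t)^nV\leq ntV,
\]
and we conclude by \eqref{e:npac}.
\end{proof}

For regular weights, rescaling by $\sqrt p$ is the classical method \cite{Ti90,Be09}. Here the rescaled weights converge only in $L^1_{loc}$, and Theorem \ref{T:DK} makes up for the lack of uniform convergence.

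\begin{Proposition}\label{P:rescale}
Let $x$ be a point where $J_x\varphi$ exists and $dd^cJ_x\varphi=\gamma_{ac}(x)$.

(i) $\limsup p^{-n}P_p(x)\leq\rho(x)$.

(ii) Suppose that $\rho(x)>0$, and that $L$ has a singular metric $h'\geq h$ with strictly positive curvature whose weight $\varphi'$ satisfies $J_x\varphi'=J_x\varphi$. Then $p^{-n}P_p(x)\to\rho(x)$ and $\frac1p\gamma_p(x)\to\gamma_{ac}(x)$.
\end{Proposition}

\begin{proof}
Take coordinates centered at $x$ with $\Omega^n=d\lambda$ at $0$. Write $J_x\varphi=\operatorname{Re}H+Q$, where $H$ is a holomorphic polynomial and $Q\geq0$ is a Hermitian form. Replacing the frame $e$ by $\exp(H)e$, we may assume that $J_x\varphi=Q$. Then $\varphi(0)=0$ by (J1).

By \eqref{e:jet}, the psh functions $\varphi_p(z)=p\varphi(z/\sqrt p)$ tend to $Q$ in $L^1_{loc}(\C^n)$. So they are locally uniformly bounded above, and Theorem \ref{T:DK} gives
\begin{equation}\label{e:weights}
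e^{-2\varphi_p}\to e^{-2Q}\quad\text{in }L^1_{loc}(\C^n).
\end{equation}

For a section $S=se^{\otimes p}$ put $\widehat S(z)=p^{-n/2}s(z/\sqrt p)$. Let
\[
K_p(z,w)=\sum_j\widehat{S^p_j}(z)\overline{\widehat{S^p_j}(w)},\qquad\text{so that}\quad K_p(w,w)=\sup_{\|S\|_p\leq1}|\widehat S(w)|^2,
\]
the supremum being over holomorphic sections. Note that $K_p(0,0)=p^{-n}P_p(x)$.

Let $\mathcal F$ be the space of entire functions with $\|F\|^2=\int|F|^2e^{-2Q}d\lambda<\infty$. Its reproducing kernel $K$ satisfies $K(w,w)=\rho(x)e^{2Q(w)}$. This includes the case of degenerate $Q$, where $\mathcal F=0$.

\smallskip

$(i)$ Let $S_p$ be holomorphic with $\|S_p\|_p\leq1$. For every $R$,
\[
\int_{B(0,R)}|\widehat S_p|^2e^{-2\varphi_p}d\lambda\leq1+o(1).
\]
Hence $\{\widehat S_p\}$ is a normal family, and by \eqref{e:weights} its limits lie in the unit ball of $\mathcal F$. It follows that the kernels $K_p$ are locally uniformly bounded, and that $\limsup K_p(w,w)\leq K(w,w)$ for all $w$.

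\smallskip

$(ii)$ The functions $\varphi'_p(z)=p\varphi'(z/\sqrt p)$ are also locally uniformly bounded above and satisfy \eqref{e:weights}. Let $\|\cdot\|'_p\geq\|\cdot\|_p$ be the norm defined by $h'$. Fix $w\in\C^n$, $F\in\mathcal F$ with $\|F\|=1$, and $R>2|w|+2$. Consider the smooth section
\[
\zeta_p=p^{n/2}F(\sqrt p\,z)\,\chi(\sqrt p\,|z|/R)\,e^{\otimes p}.
\]
By \eqref{e:weights} for $\varphi_p'$, we have $\|\zeta_p\|'_p\leq1+o(1)$, and $\|\db\zeta_p\|'_p\leq C\sqrt p/R$ for large $p$. Here and below the constants do not depend on $R$.

Theorem \ref{T:l2} gives $\tau_p$ with $\db\tau_p=\db\zeta_p$ and $\|\tau_p\|'_p\leq C/R$. The function $\widehat\tau_p$ is holomorphic on $B(w,1)$, so the submean inequality gives $|\widehat\tau_p(w)|\leq C_w/R$. Testing with the holomorphic section $\zeta_p-\tau_p$, we obtain
\[
\liminf_{p\to\infty}K_p(w,w)^{1/2}\geq\frac{|F(w)|-C_w/R}{1+C/R}\,.
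\]
Let $R\to\infty$ and take the supremum over $F$. Together with the upper bound, this shows that $K_p(w,w)\to K(w,w)$.

The kernels $K_p$ form a normal family of holomorphic functions of $(z,\overline w)$, and such functions are determined by their values for $z=w$. So $K_p\to K$ locally uniformly, with all derivatives. Since $K(0,0)>0$, the current $\gamma_p$ is smooth near $x$ for large $p$. In our coordinates,
\[
\tfrac1p\gamma_p(x)=\tfrac12\,dd^c\log K_p(z,z)\big|_{z=0}\longrightarrow dd^cQ=\gamma_{ac}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ae}]
$(i)$ By (J2) and Proposition \ref{P:rescale}(i), $p^{-n}P_p\to0$ a.e.\ on $\{\rho=0\}$. So we may assume that $\int\rho\,\Omega^n>0$. By Proposition \ref{P:contact}, the sets
\[
D_m=\{\psi_{2^{-m}}=\phi>-\infty\},\qquad m\geq1,
\]
cover $\{\rho>0\}$ up to a null set. By (J3), Proposition \ref{P:rescale}(ii) applies at a.e.\ point of $D_m\cap\{\rho>0\}$, with $h'=h_0\exp(-2\psi_{2^{-m}})$.

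\smallskip

$(ii)$ Now $\rho>0$ a.e., so $m(x)=\min\{m:x\in D_m\}$ is finite a.e. By Proposition \ref{P:contact}, $\int_{\{m>j\}}\rho\,\Omega^n\leq C2^{-j}$. Hence $2^{m/2}\rho\in L^1$. Since
\[
\tfrac{\log2}2\,m=\log(2^{m/2}\rho)-\log\rho\leq2^{m/2}\rho+|\log\rho|,
\]
the function $m$ is integrable.

Put $A'=A/\varepsilon_0$ and let $p>A'$. For $A'/p\leq t\leq1$, apply Lemma \ref{L:lower} to $L^p$ with the metric induced by $h_0e^{-2\psi_t}\geq h$. The extremal characterization of $P_p$ gives, with a new constant $c>0$,
\[
p^{-n}P_p\geq c\,t^ne^{2p(\psi_t-\phi)}\quad\text{a.e.}
\]
At a point $x$ with $2^{-m(x)}\geq A'/p$, take $t=2^{-m(x)}$; then $\psi_t(x)=\phi(x)$. At the other points take $t=A'/p>2^{-m(x)}$; then $p(\psi_t-\phi)\geq A'(\psi_1-\phi)$. In both cases
\[
\log(p^{-n}P_p)\geq\log c-(n\log2)\,m+2A'(\psi_1-\phi).
\]
The right side is integrable and independent of $p$. The functions $\log^+(p^{-n}P_p)$ are uniformly integrable by \eqref{e:siegel}. So $(ii)$ follows from $(i)$ and Vitali's theorem.

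\smallskip

$(iii)$ Suppose that $\|\log(p^{-n}P_p)-c_p\|_{L^1}$ is bounded along a subsequence, for some constants $c_p$. By $(i)$ and Egorov's theorem, $\log(p^{-n}P_p)$ is uniformly bounded for large $p$ on a set of positive measure. So $c_p$ is bounded along the subsequence. Fatou's lemma then gives $\log\rho\in L^1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:powers}]
By Lemma \ref{L:lower} there is $c>0$ such that, for large $p$,
\begin{equation}\label{e:lower}
P_p\geq cp^n\quad\text{on }\{\phi>-\infty\}.
\end{equation}
Put $T_p=\gamma_p/p$. By Theorem \ref{T:ae}(i), $(T_p)_{ac}\to\gamma_{ac}$ a.e.

\smallskip

$(i)$ By \eqref{e:lower}, Theorem \ref{T:mt}(b) applies. Suppose that $\gamma^k=\gamma_{ac}^k$. Then $\|T_p^k\|=\int\theta^k\wedge\Omega^{n-k}=\|\gamma_{ac}^k\|$, and $T_p^k\geq((T_p)_{ac})^k$ by Lemma \ref{L:ac}. Lemma \ref{L:scheffe} gives convergence in total variation.

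\smallskip

$(ii)$ We use Young's inequality in the form
\begin{equation}\label{e:young}
ab\leq\delta e^a+b\log^+(b/\delta),\qquad a,b\geq0,\ \delta>0 .
\end{equation}
By Skoda's integrability theorem, $e^{s|\phi|}\in L^1$ for some $s>0$. So \eqref{e:young} shows that $\phi g\in L^1$, and $\gamma^k$ is well defined.

Let $W_p=\log(P_p/(cp^n))\geq0$ and $W=\log(\rho/c)$. Then $W_p\to W$ a.e. By \eqref{e:siegel} and \eqref{e:young}, for every Borel set $D$,
\[
\int_DW_p\,g\,\Omega^n\leq C\delta+\int_Dg\log^+(g/\delta)\,\Omega^n .
\]
Thus the functions $W_pg$ are uniformly integrable, and $\|W_p\gamma^{k-1}\|\to\|W\gamma_{ac}^{k-1}\|<\infty$.

Apply Proposition \ref{P:energy} with $u=W_p/(2p)$, so that $T=T_p$. For $0\leq i\leq k-1$, the current $R_p=W_p\,T_p^i\wedge\gamma^{k-1-i}$ satisfies $\limsup\|R_p\|\leq\|W\gamma_{ac}^{k-1}\|$ by \eqref{e:energy}. By Lemma \ref{L:ac},
\[
R_p\geq W_p\,((T_p)_{ac})^i\wedge\gamma_{ac}^{k-1-i}\longrightarrow W\gamma_{ac}^{k-1}\quad\text{a.e.}
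\]
Lemma \ref{L:scheffe} shows that $R_p\to W\gamma^{k-1}$ in total variation. Now \eqref{e:tele} gives
\[
p\,(T_p^k-\gamma^k)\longrightarrow\frac k2\,dd^c(W\gamma^{k-1})=\frac k2\,dd^c(\log\rho\;\gamma^{k-1}),
\]
uniformly on bounded sets of $\mathcal C^2$ forms.
\end{proof}

\section{Zeros of random sections}\label{S:SZ}

We now prove Theorem \ref{T:SZ}. Let $B_p=\{v_p=-\infty\}$ be the base locus. For $x\notin B_p$ and $\sigma_p=\sum_ja_jS^p_j$, put
\[
\xi(x)=e^{-pv_p(x)}\sum_ja_js_j^p(x).
\]
This is a standard complex Gaussian variable, and $|\xi(x)|$ does not depend on the frame. By the Poincar\'e-Lelong formula,
\begin{equation}\label{e:PL}
[\sigma_p=0]-\gamma_p=dd^c\log|\xi| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:SZ}(i)]
Take $p$ so large that $\gamma_p^k$ is well defined. We first show that $\operatorname{codim}B_p\geq k$. Suppose that $B_p$ has a component $Z$ of codimension $j<k$. At a generic point $x\in Z$ the Lelong numbers satisfy $\nu(\gamma_p^j,x)\geq\nu(\gamma_p,x)^j\geq1$ \cite[\S5]{D93}. So $\gamma_p^j\geq[Z]$ by Siu's decomposition. But $v_p=-\infty$ on $Z$, which contradicts $v_p\in L^1_{loc}(|\gamma_p^j|)$.

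By Bertini's theorem \cite[Proposition 4.1]{CM15}, almost surely any $l$ of the $k$ divisors meet in codimension $\geq l$. So all the products below are well defined and symmetric.

The rest is the usual variance argument; compare \cite{Sh08}. Let $\xi_j$ correspond to $\sigma_{p,j}$. By \eqref{e:PL},
\[
\bigwedge_{j=1}^k[\sigma_{p,j}=0]-\gamma_p^k=\sum_{j=1}^kdd^c\big(\log|\xi_j|\,R_j\big),\qquad R_j=\gamma_p^{k-j}\wedge\bigwedge_{i<j}[\sigma_{p,i}=0].
\]
The current $R_j$ is independent of $\sigma_{p,j}$, does not charge $B_p$, and has mass $p^{k-1}\int\theta^{k-1}\wedge\Omega^{n-k+1}$. Condition on $R_j$ and apply Minkowski's integral inequality. For a test form $\Phi$ this gives
\[
\E\,\Big|\int_X\log|\xi_j|\,R_j\wedge dd^c\Phi\Big|^2\leq C_\Phi\,p^{2k-2}.
\]
After division by $p^{2k}$ these bounds are summable in $p$. With Theorem \ref{T:mt}, we get almost sure convergence on a countable dense set of test forms. This suffices, since the normalized currents are positive and have constant mass.
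\end{proof}

Part (ii) needs the following law of large numbers. It uses no information on the kernel beyond \eqref{e:siegel} and \eqref{e:lower}.

\begin{Lemma}\label{L:lln}
Assume (K), with $\gamma$ strictly positive. Let $F(t)=\log t$ or $F(t)=|\log t|$, let $m_F=\E F(|\xi(x)|)$, and let $b\in L^\infty(X)$ be real. Then almost surely
\[
\int_XF(|\xi|)\,b\,\Omega^n\longrightarrow m_F\int_Xb\,\Omega^n\quad\text{as }p\to\infty .
\]
\end{Lemma}

\begin{proof}
Put $\delta=p^{-1/4}$ and $G(t)=\log^+(\delta/t)$. Then $F(t)=F(\max(t,\delta))\pm G(t)$. Write the integral accordingly as $Y_p\pm Z_p$. It suffices to show that $Y_p-\E Y_p$ and $Z_p-\E Z_p$ tend to $0$ almost surely.

By \eqref{e:lower},
\[
\int_X|\xi|^2\,\Omega^n\leq\frac{\|\sigma_p\|_p^2}{cp^n}=\frac{|a|^2}{cp^n}\,.
\]
Since $\xi$ is linear in $a=(a_j)$, the variable $Y_p$ is a Lipschitz function of $a$ with constant $C\delta^{-1}p^{-n/2}$. By Gaussian concentration, the probability that $|Y_p-\E Y_p|>s$ is at most $2\exp(-c's^2p^{n-1/2})$. This is summable for each $s>0$.

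For $Z_p$ put $\kappa(x,y)=|\E\,\xi(x)\overline{\xi(y)}|$. The Laguerre polynomials $\mathcal L_j$ satisfy
\[
\E\big[\mathcal L_j(|\xi(x)|^2)\,\mathcal L_l(|\xi(y)|^2)\big]=\begin{cases}\kappa(x,y)^{2j},&j=l,\\0,&j\neq l;\end{cases}
\]
see \cite{ST04}. Expanding $G(|\xi|)$ in this orthonormal basis gives
\[
\big|\operatorname{Cov}\big(G(|\xi(x)|),G(|\xi(y)|)\big)\big|\leq\kappa(x,y)^2\,\E\,G(|\xi(x)|)^2\leq\delta^2\kappa(x,y)^2 .
\]
Now $\kappa(x,y)^2P_p(x)P_p(y)$ is the squared norm of $\sum_jS_j^p(x)\otimes\overline{S_j^p(y)}$. Its integral over $X\times X$ is $\dim H^0_{(2)}(X,L^p)$. By \eqref{e:siegel} and \eqref{e:lower}, $\iint\kappa^2\leq Cp^{-n}$. So $\operatorname{Var}Z_p\leq Cp^{-n-1/2}$, which is summable. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SZ}(ii)]
For a real test form $\Phi$ write $dd^c\Phi=b\,\Omega^n$, so that $\int b\,\Omega^n=0$. By \eqref{e:PL} and Lemma \ref{L:lln}, almost surely $\langle[\sigma_p=0]-\gamma_p,\Phi\rangle\to0$ for all $\Phi$ in a countable $\mathcal C^2$-dense set.

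The same lemma, with $F=|\log|$ and $b=1$, shows that $\log|\xi|$ is almost surely bounded in $L^1(X)$. So the convergence extends to all $\Phi$. Now apply Theorem \ref{T:ae}(ii).
\end{proof}

\section{Applications and an example}\label{S:ex}

We give a geometric criterion for the expansion \eqref{e:second}. We then show that $p^{-k}\gamma_p^k$ need not converge for a general metric.

\subsection{Curvature of polynomial growth}

\begin{Corollary}\label{C:poly}
Assume (K), with $\gamma$ strictly positive. Suppose that the weights of $h$ are locally bounded outside an analytic set of codimension $\geq k$. Suppose also that $\gamma\leq C\operatorname{dist}(\cdot,Z)^{-C}\,\Omega$ on $X\setminus Z$, for some proper analytic set $Z$ and some $C>0$. Then \eqref{e:second} holds.
\end{Corollary}

\begin{proof}
Locally let $Z=\{F_1=\ldots=F_N=0\}$ and $\ell=\log\sum|F_i|^2$. By Section \ref{SS:wedge}, $\ell$ is locally integrable for $|\gamma^{k-1}|$. In particular $\gamma^{k-1}$ does not charge $Z$. Off $Z$ the coefficients of $\gamma$ are locally bounded, so convolution and dominated convergence give $\gamma^{k-1}=\gamma_{ac}^{k-1}$ there. Hence this equality holds on $X$.

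Since $\ell\leq2\log\operatorname{dist}(\cdot,Z)+O(1)$, the trace density satisfies $\log^+g\leq C'(1+|\ell|)$. So $g\log^+g\in L^1$, and Theorem \ref{T:powers}(ii) applies.
\end{proof}

By the {\L}ojasiewicz inequality, the corollary covers strictly positively curved metrics with weights $c\log\sum|F_i|^2+(\text{smooth})$ whose poles have codimension $\geq k$. For every $k\leq n$, it also covers K\"ahler metrics in $c_1(L)$ that have bounded potentials and cone singularities along a divisor.

\subsection{Divergence for generic metrics}
Let $X=\mathbb P^2$, and let $\Omega$ be the curvature of the Fubini-Study metric $h_{FS}$ on $\mathcal O(1)$. The set $\mathcal P$ of $\Omega$-psh functions is complete for the $L^1$ distance. For $\phi\in\mathcal P$ give $L=\mathcal O(2)$ the metric $h_{FS}^{\otimes2}e^{-2\phi}$. Its curvature is $\gamma=\Omega+T_\phi\geq\Omega$, where $T_\phi=\Omega+dd^c\phi$. By \eqref{e:lower}, hypothesis \eqref{e:hyp} holds with $\Sigma=\emptyset$.

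\begin{Proposition}\label{P:div}
For $\phi$ in a dense $G_\delta$ subset of $\mathcal P$, all the currents $\gamma_p$ are smooth and the sequence $p^{-2}\gamma_p^2$ does not converge weakly.
\end{Proposition}

\begin{proof}
Let $\chi_i=|z_i|^2/|z|^2$ for $i=0,1,2$. We claim that, for each $i$, the smooth $\phi\in\mathcal P$ with $\int\chi_iT_\phi^2<\frac14$ are dense.

The functions $\frac1m\log(|s|/|z|^m)$, with $s$ a homogeneous polynomial of degree $m$, are dense in $\mathcal P$. This is classical, and it also follows from \cite[Theorem 5.1]{CM15}. Each of them is the limit, as $a,b\searrow0$, of the smooth functions
\[
\phi_{a,b}=\frac1{2m}\log\frac{|s|^2+a|z_i|^{2m}+b|z|^{2m}}{|z|^{2m}}\in\mathcal P .
\]
Fix $a>0$ and let $b\to0$. Off the line $\{z_i=0\}$, the forms $T_{\phi_{a,b}}$ converge smoothly to the pull-back of a form on $\mathbb P^1$, whose square is zero. The measures $T_{\phi_{a,b}}^2$ have mass $1$, and $\chi_i$ vanishes on the line. So $\int\chi_iT_{\phi_{a,b}}^2\to0$, and the claim follows.

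Let $\mathcal U_p$ be the set of $\phi\in\mathcal P$ with $e^{-2c\phi}\in L^1$ for some $c>p$. It is dense, and it is open by Theorem \ref{T:DK}. On $\mathcal U_p$ all holomorphic sections of $L^p$ are square integrable. By Theorem \ref{T:DK} again, their inner products depend continuously on $\phi$. Hence $\gamma_p$ is a smooth form that depends continuously on $\phi\in\mathcal U_p$.

The signed measure
\[
M_p(\phi)=p^{-2}\gamma_p^2-\Omega^2-2\,\Omega\wedge T_\phi
\]
has total integral $1$. For smooth $\phi$ it tends to $T_\phi^2$, by Theorem \ref{T:powers}(i). By the claim, the open sets
\[
\mathcal G_{i,N}=\bigcup_{p\geq N}\Big\{\phi\in\mathcal U_p:\int\chi_i\,M_p(\phi)<\tfrac14\Big\}
\]
are dense. By Baire's theorem, the intersection of all $\mathcal U_p$ and all $\mathcal G_{i,N}$ is a dense $G_\delta$ set. If $\phi$ lies in it and $M_p(\phi)$ had a weak limit $M$, then
\[
1=\int M=\sum_{i=0}^2\int\chi_i\,M\leq\frac34,
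\]
which is absurd.
\end{proof}

\end{document}
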